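\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
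\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}

\title[Semiorthogonal decompositions via Dunkl operators]{Semiorthogonal decompositions for some reflection groups via Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W\sub\GL(V)$ be a Weyl group of type $A$, $B$, $G_2$ or $F_4$, or one of the groups $G(m,1,n)$. Polishchuk and Van den Bergh used the Springer correspondence to decompose $D^b_W(V)$ into the derived categories of the quotients $V^g/C(g)$. We give a short algebraic proof of this theorem, and of its analog for the action of $S_n$ on the $n$th power of a smooth curve. The main step is a vanishing theorem for Koszul homology. It holds for every complex reflection group and follows from an elementary inequality for Dunkl operators.
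\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a finite group $G$ acts on a smooth quasiprojective complex variety $X$. The Hochschild homology of $[X/G]$ splits into summands numbered by the conjugacy classes of $G$. The summand of $g$ is built from the fixed locus $X^g$ and the centralizer $C(g)$ (see \cite{Bar}). Polishchuk and Van den Bergh \cite{PV} proposed the following categorical form of this splitting. We keep their lettering of the statements.

\medskip\noindent
{\bf Conjecture A}. {\it If the action is effective and every $X^g/C(g)$ is smooth, then $D^b_G(X)$ has a semiorthogonal decomposition with one piece $D^b(X^g/C(g))$ for each conjugacy class.}
\medskip

Pan \cite{Pan} has found counterexamples in which $X$ is a curve and some $X^g/C(g)$ is disconnected. Our subject is the two families of actions for which the conjecture is established in \cite{PV}.

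The first is the action of $S_n$ on $C^n$, for a smooth curve $C$. Given a partition $\la$ of $n$ with $r_i$ parts equal to $i$, let $C[\la]\sub C^n$ be the fixed locus of the Young subgroup $S_\la$. It carries an action of $W_\la=\prod S_{r_i}$, with quotient $C^{(\la)}=\prod C^{(r_i)}$. Let $Z_\la\sub C[\la]\times C^n$ be the reduced union of the graphs of all $w\in S_n$, and put $\ov Z_\la=Z_\la/W_\la$, with $W_\la$ acting on the first factor. The projections $q_\la:\ov Z_\la\to C^{(\la)}$ and $\ov f_\la:\ov Z_\la\to C^n$ define a functor
$$\NN_\la=R\ov f_{\la*}\,q_\la^*:D^b(C^{(\la)})\to D^b_{S_n}(C^n).$$

\medskip\noindent
{\bf Theorem B}. {\it The morphisms $q_\la$ are flat, the functors $\NN_\la$ are fully faithful, and $\Hom(\NN_\la(\cdot),\NN_\mu(\cdot))=0$ unless $\la\le\mu$ in the dominance order. If $\la_1,\ldots,\la_p$ are the partitions of $n$, listed increasingly for any total order refining dominance, then}
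$$D^b_{S_n}(C^n)=\lan \NN_{\la_1}D^b(C^{(\la_1)}),\ldots,\NN_{\la_p}D^b(C^{(\la_p)})\ran.$$

The second family consists of linear actions.

\medskip\noindent
{\bf Theorem C}. {\it Let $W\sub\GL(V)$ be a Weyl group of type $A_n$, $B_n$, $G_2$ or $F_4$, or a group $G(m,1,n)=(\mu_m)^n\rtimes S_n$, in its natural representation. Then each $V^g/C(g)$ is an affine space, and $D^b_W(V)$ has a semiorthogonal decomposition with one piece $D^b(V^g/C(g))$ for each conjugacy class of $W$.}
\medskip

The proofs in \cite{PV} pass through constructible sheaves on the nilpotent cone. They use Lusztig's computation of the Ext-algebra of the Springer sheaf, his orthogonality relations for the generalized Springer correspondence, and a formality theorem proved by reduction to a finite field. They also need the centralizers of nilpotent elements and, for Theorem B, the equivariant cohomology of Springer fibers. We prove both theorems without any of these.

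Put $S=\C[V]$ and $A=W\ltimes S$, so that $D^b_W(V)$ is the bounded derived category of finitely generated $A$-modules. Choose a class function $c$ on the set of pseudoreflections, with $c(s^{-1})=\ov{c(s)}$. The central element
$$z=\sum_s c(s)s\in\C W$$
acts on each irreducible representation $\chi$ by a real number $z(\chi)$. Let $\De_\chi$ be the largest quotient of the projective $A$-module $P_\chi=S\ot\chi$ on which all eigenvalues of $z$ are at least $z(\chi)$.

\medskip\noindent
{\bf Theorem D}. {\it For every finite complex reflection group and every $z$ as above, $D^b_W(V)$ has a semiorthogonal decomposition numbered by the eigenvalues $a$ of $z$. The piece corresponding to $a$ is generated by $\De(a)=\bigoplus_{z(\chi)=a}\De_\chi$. It is equivalent to the derived category of the algebra $B(a)=\End_A(\De(a))^{op}$, which has finite global dimension.}
\medskip

The proof is linear algebra. The Dunkl operators give an indefinite Hermitian form on $P_\chi$, for which the Laplacian of the Koszul complex is essentially $z-z(\chi)$. We show by induction on the degree that the Laplacian can only increase on passing to $\De_\chi$ (Theorem \ref{vanishing-thm}). To obtain Theorem C one then has to separate representations with equal values of $z$. For $G(m,1,n)$ a highest weight argument does this. For $G_2$ and $F_4$ a single value is repeated, and we treat it by a calculation with characters.

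Besides textbook material, including the representation theory of $S_n$, we use three results: the commutativity of Dunkl operators together with the existence of the contravariant form, a general theorem of Stafford and Zhang on algebras of finite global dimension, and the character table of $W(F_4)$.

Parts of Theorem C have other proofs. For $S_n$ the required Ext-vanishing was proved algebraically by Kato \cite{K2}, on the basis of the Garsia--Procesi theory \cite{GP} and the orthogonality of Hall--Littlewood functions. He also lists proofs through Haiman's work on Hilbert schemes, cells in affine Hecke algebras, and current algebras. (Haiman's $n!$ theorem has recently been reproved by Griffeth \cite{Gr} using Cherednik algebras.) Groups of rank two and real groups of rank three are treated geometrically in \cite{B+,IN,Kr}. For $F_4$ we know of no earlier proof that avoids the Springer correspondence.

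Several of our ingredients are borrowed. The modules $\De_\chi$ and their finite-dimensional quotients $K_\chi$ are Kato's trace quotients \cite{K1}, taken for the order that governs category $\OO$ of the rational Cherednik algebra \cite{GGOR}. The formula for the Laplacian goes back to Dunkl and Opdam \cite{DO}. The eigenvalue inequality in the proof of Theorem \ref{vanishing-thm} is modeled on the proof of the Alexandrov--Fenchel inequality by Shenfeld and van Handel \cite{SvH}. From \cite{PV} we take the ideas of recognizing the pieces by Hochschild homology and of passing from $\A^1$ to $C$ by completion. No result of \cite{PV} is assumed.

Section \ref{prelim-sec} contains two facts about graded algebras, and Section \ref{HH-sec} shows how to recognize the varieties $V^g/C(g)$. In Section \ref{Dunkl-sec} we prove the vanishing theorem and Theorems D and C. Theorem B is proved in Section \ref{curve-sec}.

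\medskip\noindent
{\it Conventions}. The ground field is $\C$. We write $D^f(E)$ for the bounded derived category of finitely generated left $E$-modules. In a semiorthogonal decomposition there are no morphisms from right to left. The algebra $A$ is graded by $\deg V^*=1$ and $\deg W=0$. The \emph{constituents} of an $A$-module are the irreducible representations of $W$ occurring in it. Every simple $A$-module has the form $\Ind_{W_v}^W\rho$, where $v\in V$ has stabilizer $W_v$, $\rho\in\Irr W_v$, and $S$ acts on $\rho$ by evaluation at $v$.

\section{Preliminaries}\label{prelim-sec}

Let $R$ be a finitely generated commutative graded algebra with $R_0=\C$; later $R=S^W$. We call a nonnegatively graded $R$-algebra $E$ \emph{regular} if it is a finite $R$-module, has finite global dimension, and is semisimple in degree zero. For example, $A$ is regular. We regard $HH_0(E)=E/[E,E]$ as a graded $R$-module.

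\subsection{Stratifying sequences}

The following is a variant of the notion of a stratified algebra (cf.\ \cite{CPS,Kl}).

\begin{defi}\label{strat-def}
Let $e_1,\ldots,e_k$ be orthogonal idempotents of degree zero in a regular algebra $E$. Put
$$I_i=\sum_{j\le i}Ee_jE,\qquad \De_i=(E/I_{i-1})e_i,\qquad B_i=e_i(E/I_{i-1})e_i.$$
The sequence is \emph{stratifying} if $I_k=E$ and, for each $i$,

(a) $I_{i-1}e_i$ has a finite resolution by sums of direct summands of the $Ee_j$, $j<i$;

(b) $\De_i$ is a projective right $B_i$-module.
\end{defi}

\begin{prop}\label{strat-prop}
For a stratifying sequence the following hold.

\noindent (i) The algebras $B_i$ are regular, the functors $\Phi_i=\De_i\ot_{B_i}-$ are fully faithful, and
$D^f(E)=\lan\Phi_kD^f(B_k),\ldots,\Phi_1D^f(B_1)\ran$.

\noindent (ii) $HH_0(E)\simeq\bigoplus_iHH_0(B_i)$ as graded $R$-modules.
\end{prop}

\begin{proof}
(i) Let $\DD_i\sub D^f(E)$ consist of the complexes whose cohomology is killed by $I_{i-1}$. By (b), $\Phi_i$ is exact and maps $D^f(B_i)$ to $\DD_i$. By (a), its right adjoint satisfies $R\Hom_E(\De_i,M)=e_iM$ for $M\in\DD_i$. Since $e_i\De_i=B_i$, the unit of the adjunction is an isomorphism. The kernel of the right adjoint on $\DD_i$ is $\DD_{i+1}$. Hence $\DD_i=\lan\DD_{i+1},\Phi_iD^f(B_i)\ran$, while $\DD_1=D^f(E)$ and $\DD_{k+1}=0$. As $\Phi_i$ takes modules to modules and preserves Ext-groups, $B_i$ has finite global dimension.

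(ii) The trace of left multiplication on the projective $B_i$-module $\De_i$ is a graded $R$-linear map $\tr_i:HH_0(E)\to HH_0(B_i)$. It kills $I_{i-1}$ and sends an element of $e_iEe_i$ to its own class. Let $F_i$ be the image of $I_i$ in $HH_0(E)$. Since $ue_iv\equiv e_ivue_i$ modulo commutators, the map $e_iEe_i\to F_i/F_{i-1}$ is onto. It factors through $HH_0(B_i)$, and $\tr_i$ is a left inverse of the resulting map. So $\tr_i$ induces an isomorphism $F_i/F_{i-1}\to HH_0(B_i)$, and $(\tr_i)_i$ is bijective.
\end{proof}

\subsection{A criterion for commutativity}

We use the following theorem of Stafford and Zhang \cite{SZ}: \emph{a connected graded noetherian PI algebra of finite global dimension is a domain and a maximal order in its division ring of fractions}. In particular, its center is integrally closed.

\begin{lem}\label{comm-lem}
Let $B$ be regular with $B_0=\C$. If $HH_0(B)$ is an indecomposable graded $R$-module, then $B$ is a polynomial algebra.
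\end{lem}

\begin{proof}
The algebra $B$ is finite over its center $Z$, so the quoted theorem applies, and the reduced trace maps $B$ to $Z$. This map is graded and $Z$-linear, kills commutators, and is multiplication by a positive integer on $Z$. Thus $Z$ is a direct summand of $HH_0(B)$, and therefore $B=Z+[B,B]$. But $[B,B]\sub (B_{>0})^2$, so $Z$ generates $B$, that is, $B=Z$. A commutative connected graded algebra of finite type and finite global dimension is polynomial.
\end{proof}

\section{Hochschild homology for linear actions}\label{HH-sec}

This section adapts \cite[Sec.\ 2]{PV}. From now on $R=S^W$.

\subsection{Identification of the pieces}

Consider the following condition.

\smallskip\noindent
$(\star)$ \emph{Each of the maps $V^g/C(g)\to V/W$ is birational onto its image.}

\begin{prop}\label{match-prop}
Assume $(\star)$. Let $B_\chi$, $\chi\in\Irr W$, be regular algebras equal to $\C$ in degree zero, such that $HH_0(A)\simeq\bigoplus HH_0(B_\chi)$ as graded $R$-modules. Then there is a bijection $\chi\mapsto[g]$ onto the set of conjugacy classes for which $B_\chi\simeq\C[V^g]^{C(g)}$ as $R$-algebras. All these algebras are polynomial.
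\end{prop}

\begin{proof}
The space $[A,A]$ is spanned by commutators with elements of $V^*$ and of $W$. For $x\in V^*$ and $f\in S$ we have $[x,fg]=(x-gx)fg$. Dividing by these elements gives $\bigoplus_{g\in W}\C[V^g]g$, and dividing by commutators with $W$ takes coinvariants. Hence
$$HH_0(A)\simeq\bigoplus_{[g]}O_g,\qquad O_g=\C[V^g]^{C(g)}.$$
By $(\star)$, $O_g$ is the normalization of the image $\ov R$ of $R$ in $O_g$. So it is torsion-free of rank one over the domain $\ov R$, and hence indecomposable. The modules $HH_0(B_\chi)$ are nonzero, and there are as many of them as conjugacy classes. By the Krull--Schmidt theorem for graded modules, $HH_0(B_\chi)\simeq O_g$ for a suitable bijection. Now $B_\chi$ is polynomial by Lemma \ref{comm-lem}. It is thus a normal domain isomorphic to $O_g$ as an $R$-module, so it too is the normalization of $\ov R$.
\end{proof}

\subsection{The groups of Theorem C}

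\begin{lem}\label{star-lem}
Condition $(\star)$ holds for the groups of Theorem C.
\end{lem}

\begin{proof}
Let $H$ be the pointwise stabilizer of $V^g$. A general point of $V^g$ has stabilizer $H$. If $v$ and $wv$ are two such points, then $w$ normalizes $H$ and preserves $V^g=V^H$. It suffices to show that $wgw^{-1}$ is conjugate to $g$ in $H$, for then $wv\in C(g)v$. Note that these two elements of $H$ have the same fixed space $V^H$ and the same characteristic polynomial.

For $S_n$ and $G(m,1,n)$ we may assume that $H=G(m,1,k)\times\prod S_{\la_i}$, where $k$ is the number of coordinates vanishing on $V^g$ (and $k=0$ for $S_n$). The element $w$ permutes these coordinates, so it acts on the first factor by an inner automorphism. In each factor $S_{\la_i}$ both elements are cycles of full length.

For $G_2$ and $F_4$ the case $H=W$ is trivial. A proper parabolic subgroup is either a product of symmetric groups, to which the same argument applies, or of type $B_2$ or $B_3$. In the latter case both elements are products of negative cycles, whose lengths $l_i$ are determined by the polynomial $\prod(q^{l_i}+1)$.
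\end{proof}

\section{Construction of modules via Dunkl operators}\label{Dunkl-sec}

\subsection{Dunkl operators}

Let $W\sub\GL(V)$ be a finite complex reflection group, and let $z$ be as in the Introduction. Fix $\chi\in\Irr W$ and put $P=P_\chi$. Choose invariant positive definite Hermitian forms on $\chi$ and $V^*$, an orthonormal basis $(x_i)$ of $V^*$, and an equation $\alpha_s\in V^*$ of the mirror of each pseudoreflection $s$. For a real number $t\ne0$ the Dunkl operators on $P$ are
$$D_i(f\ot v)=t\frac{\partial f}{\partial x_i}\ot v-\sum_sc(s)\frac{\partial\alpha_s}{\partial x_i}\,\frac{f-sf}{\alpha_s}\ot sv.$$
For $x\in V^*$ the quotient $(x-sx)/\alpha_s$ is a scalar, and
\begin{equation}\label{comm-eq}
[D_i,x]=t\frac{\partial x}{\partial x_i}-\sum_sc(s)\frac{\partial\alpha_s}{\partial x_i}\,\frac{x-sx}{\alpha_s}\,s\ \in\ \C W.
\end{equation}

We need two standard facts. The $D_i$ commute with each other and make $P$ a Verma module over the rational Cherednik algebra \cite{DO,EG}. Since $c(s^{-1})=\ov{c(s)}$, the form on $\chi$ extends uniquely to a $W$-invariant Hermitian form $(\ ,\ )$ on $P$ for which $D_i$ is adjoint to $x_i$ \cite[Prop.\ 2.2]{ES}. The graded components of $P$ are mutually orthogonal.

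On any graded $W$-module define the operator
$$h=t\deg+z-z(\chi).$$
Call $t$ \emph{generic} if the form on $P$ is nondegenerate and $h$ is invertible on $P_{>0}$. This excludes only countably many values. Indeed, the form on $P_N$ is a polynomial in $t$ whose coefficient of $t^N$ is the usual positive definite form.

Give $\ext V^*\ot P$ the total grading, the diagonal action of $W$, and the product form. Let $\varepsilon_i$ be exterior multiplication by $x_i$, and let $\iota_i$ be the adjoint contraction. The operators
$$\partial=\sum\iota_i\ot x_i,\qquad d=\sum\varepsilon_i\ot D_i$$
are adjoint to each other and commute with the self-adjoint operator $h$.

\begin{lem}[cf.\ \cite{DO}]\label{Laplace-lem}
One has $d\partial+\partial d=h$. Hence $(h\xi,\xi)=(d\xi,d\xi)+(\partial\xi,\partial\xi)$.
\end{lem}

\begin{proof}
We have $d\partial+\partial d=1\ot\sum_i x_iD_i+\sum_{i,j}\varepsilon_i\iota_j\ot[D_i,x_j]$. By the definition of $D_i$, the operator $\sum x_iD_i$ on $P$ is $t\deg+z-z(\chi)$. Since $s-1$ has rank one on $V^*$, the derivation of $\ext V^*$ extending it is again $s-1$. So, by \eqref{comm-eq}, the second sum equals $t\deg\ot1+\sum_sc(s)(s-1)\ot s$. The two terms add up to $h$.
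\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{vanishing-thm}
Let $t$ be generic, and let $J\sub P$ be the $A$-submodule generated by the eigenvectors of $h$ with negative eigenvalues. Then $h$ has no positive eigenvalues on $\Tor_*^S(P/J,\C)$.
\end{thm}

\begin{proof}
Put $T=J^\perp$. This graded subspace is stable under $W$ and the $D_i$, and $T_0=P_0$.

\smallskip\noindent
{\bf Step 1}. \emph{The form is positive definite on $T$.}
For $N>0$, the space $J_N$ is spanned by $V^*J_{N-1}$ and the negative eigenspaces of $h$. So for a nonzero $u\in P_N$ with $hu=\eta u$,
\begin{equation}\label{T-eq}
u\in T\iff \eta>0\ \text{ and }\ du\in V^*\ot T_{N-1}.
\end{equation}
For such $u\in T$ we have $\eta u=\partial du$. Hence $du\ne0$ and $\eta(u,u)=(du,du)$, and positivity follows by induction on $N$. We also see that $T_N\sub V^*T_{N-1}$.

Consequently $P=T\oplus J$. Let $\pr$ be the projection to $T$, and put $U=J\cap V^*T$. Then $T+V^*T=T\oplus U$. By \eqref{comm-eq}, this space is stable under the $D_i$.

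\smallskip\noindent
{\bf Step 2}. \emph{The form is negative semidefinite on $U$.}
We have $U_0=0$; assume the assertion for $U_{N-1}$. The operators $h$ and $\pr d\partial$ on the positive definite space $V^*\ot T_{N-1}$ are self-adjoint and commute. Choose an orthonormal basis $(\xi_k)$ with
$$h\xi_k=\eta_k\xi_k,\qquad \pr d\partial\xi_k=\mu_k\xi_k.$$
The vectors $u_k=\partial\xi_k$ span $V^*T_{N-1}$. They are pairwise orthogonal, and $(u_k,u_k)=\mu_k$. Furthermore, $du_k=\mu_k\xi_k+\zeta_k$ with $\zeta_k\in V^*\ot U_{N-1}$. Applying Lemma \ref{Laplace-lem} to $\xi_k$ and to $u_k$, we get
$$\eta_k=\mu_k+(d\xi_k,d\xi_k)\ge\mu_k,\qquad \eta_k\mu_k=\mu_k^2+(\zeta_k,\zeta_k)\le\mu_k^2.$$
Suppose that $\mu_k>0$. Then $\eta_k=\mu_k$, and $d\xi_k=0$ by Step 1. So $du_k=h\xi_k$ lies in $V^*\ot T_{N-1}$, and $u_k\in T$ by \eqref{T-eq}.

An element $u=\sum \beta_ku_k$ of $U_N$ is orthogonal to $T$. It follows that $\beta_k=0$ whenever $\mu_k>0$, and so $(u,u)=\sum|\beta_k|^2\mu_k\le0$.

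\smallskip\noindent
{\bf Step 3}. The Koszul complex of $P/J$ is $\ext V^*\ot T$ with the differential $\pr\partial$, whose adjoint is $d$. By Step 1, its homology is isomorphic, as a graded $W$-module, to the space of $\xi$ with $d\xi=0$ and $\pr\partial\xi=0$. For such $\xi$ we have $\partial\xi\in\ext V^*\ot U$. Therefore $(h\xi,\xi)=(\partial\xi,\partial\xi)\le0$ by Step 2.
\end{proof}

\subsection{Semiorthogonal decomposition}

Recall that $\De_\chi$ is the quotient of $P_\chi$ by the submodule generated by the constituents $\psi$ with $z(\psi)<z(\chi)$. Let $K_\chi$ be the quotient by the submodule generated by the constituents of positive degree with $z(\psi)\le z(\chi)$.

\begin{cor}\label{res-cor}
In positive homological degrees, the minimal graded projective resolution of $\De_\chi$ involves only $P_\psi$ with $z(\psi)<z(\chi)$. That of $K_\chi$ involves only $P_\psi$ with $z(\psi)\le z(\chi)$.
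\end{cor}

\begin{proof}
The $p$th term of the minimal resolution of a module $M$ is $S\ot\Tor_p^S(M,\C)$. The part of degree $N$ of this Tor depends only on $M/M_{>N}$. For our modules it vanishes if $N<p$. Given $N>0$, take a generic $t$ with $|t|N$ smaller than all the gaps between eigenvalues of $z$. In degrees $\le N$, the module $P/J$ is then $\De_\chi$ if $t>0$, and $K_\chi$ if $t<0$. By Theorem \ref{vanishing-thm}, every $\psi$ occurring in degree $N$ of Tor satisfies $tN+z(\psi)\le z(\chi)$. This gives both assertions.
\end{proof}

Choose idempotents $e_\chi\in\C W$ with $\C We_\chi\simeq\chi$, so that $Ae_\chi=P_\chi$. Put $e(a)=\sum_{z(\chi)=a}e_\chi$, and order these idempotents by increasing $a$. The modules and algebras of Definition \ref{strat-def} are then $\De(a)$ and $B(a)$. So Theorem D follows from Proposition \ref{strat-prop} and the next statement.

\begin{thm}\label{strat-thm}
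The sequence $(e(a))$ in $A$ is stratifying.
\end{thm}

\begin{proof}
Condition (a) is the first part of Corollary \ref{res-cor}. For (b), write $\De=\De(a)$, $B=B(a)$ and $B_0=B/B_{>0}$. Then $K=\De\ot_BB_0$ is the sum of the $K_\chi$ with $z(\chi)=a$. Let $M$ be the cone of the natural map
$$\De\ot_B^LB_0\to K.$$
Since $e(a)\De=B$, the cohomology of $M$ has only constituents with $z>a$. By Corollary \ref{res-cor}, $R\Hom_A(K,M)=0$ and $R\Hom_A(\De,M)=0$. The latter gives $R\Hom_A(\De\ot^L_BB_0,M)=0$ by adjunction. Hence $\Hom(M,M)=0$, so $M=0$. In particular $\Tor_1^B(\De,B_0)=0$, which means that the graded $B$-module $\De$ is projective.
\end{proof}

\subsection{The case of $G(m,1,n)$}\label{Gm1n-sec}

Let $W=G(m,1,n)$ act on $\C^n$, where $m\ge1$. An irreducible representation $\chi$ is given by partitions $\la^1,\ldots,\la^m$ of total size $n$. It is induced from $\prod_kG(m,1,|\la^k|)$, where the $k$th factor acts on the Specht module $L_{\la^k}$, each copy of $\mu_m$ acting by the character $\zeta\mapsto\zeta^k$. Let $\nu(\chi)\in\Z^{mn}$ be the concatenation of the transposes of $\la^1,\ldots,\la^m$, each padded with zeros to length $n$. We write $\chi\le\psi$ if $\nu(\chi)-\nu(\psi)$ is a sum of positive roots of $\mathfrak{gl}_{mn}$. For $m=1$ this is the dominance order.

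Let $\phi\in\C\mu_m$ act on the $k$th character by $n^2(k-\frac{m+1}2)$, for $1\le k\le m$. It is self-adjoint, and its coefficient of the identity is zero. We take $z$ to be the sum of the $n$ copies of $\phi$ and of $\frac1m\sum s$, where $s$ runs over the non-diagonal reflections. Then
$$z(\chi)=\sum_k\Bigl(\ct(\la^k)+n^2\bigl(k-\tfrac{m+1}2\bigr)|\la^k|\Bigr),$$
where $\ct(\la)$, the sum of the contents of the boxes of $\la$, is the eigenvalue on $L_\la$ of the sum of all transpositions.

We claim that $\chi<\psi$ implies $z(\chi)<z(\psi)$. If the sizes $|\la^k|$ change in passing from $\chi$ to $\psi$, then $\sum k|\la^k|$ increases, while the sum of the contents changes by less than $n^2$. If they do not, use the fact that $\ct$ is strictly increasing for dominance.

The following is the usual highest weight argument for Weyl modules (cf.\ \cite{CP}).

\begin{lem}\label{hw-lem}
If a quotient $M$ of $P_\chi$ has no constituent $\psi<\chi$, then all its constituents satisfy $\psi\ge\chi$. In particular, this holds for $M=\De_\chi$.
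\end{lem}

\begin{proof}
Let $F=F_1\oplus\dots\oplus F_m$, where $\zeta\in\mu_m$ acts on $F_k=\C^n$ by $\zeta^{-k}$. Let $\mathbf F$ be the $W$-module $F^{\ot n}$ twisted by the sign of $S_n$, and put
$$\widehat M=(\mathbf F\ot M)^W=\Hom_A(S\ot\mathbf F^*,M).$$
By Schur--Weyl duality, $\widehat\psi$ is the irreducible representation of $\prod\GL(F_k)$ with highest weight $\nu(\psi)$. The endomorphisms of the projective module $S\ot\mathbf F^*$ act on $\widehat M$ through the algebra
$$\Gamma=(\End\mathbf F\ot S)^W=(\fa^{\ot n})^{S_n},\qquad \fa=(\End F\ot\C[x])^{\mu_m}.$$
A highest weight vector $v$ of $\widehat\chi$ gives a surjection $S\ot\mathbf F^*\to M$, so $\widehat M=\Gamma v$. The natural map $U(\fa)\to\Gamma$ from the enveloping algebra is onto. Indeed, $\Gamma$ is spanned by the tensors $b^{\ot n}$, and Newton's identities express $b^{\ot n}$ through the images of $b,b^2,\ldots,b^n$.

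Write $\fa=\fa_-\oplus\fa_0\oplus\fa_+$ for the decomposition into strictly lower triangular, diagonal and strictly upper triangular matrices. The hypothesis says that $\widehat M$ has no weight higher than $\nu(\chi)$, so $\fa_+v=0$. Hence $\widehat M=U(\fa_-)U(\fa_0)v$, and all its weights are at most $\nu(\chi)$.
\end{proof}

Thus $e_\psi\De_\chi=0$ whenever $\psi\ne\chi$ and $z(\psi)=z(\chi)$. In other words,
\begin{equation}\label{product-eq}
B(a)=\prod_{z(\chi)=a}B_\chi,\qquad B_\chi=e_\chi\De_\chi.
\end{equation}
This also holds for $S_n$ acting on $\C^{n-1}$, because adding a trivial summand to $V$ replaces $\De_\chi$ by $\De_\chi\ot\C[x]$.

\subsection{Types $G_2$ and $F_4$}

Here there are two classes of reflections, of equal size, with representatives $s_1,s_2$. We take $c(s_1)>c(s_2)>0$ linearly independent over $\Q$. Then $z(\chi)$ determines the pair $\theta(\chi)=(\chi(s_1),\chi(s_2))/\chi(1)$. We shall see that only the value $z=0$ is repeated. Let $\chi_i$ be the irreducible representations with $z=0$, and put $e_i=e_{\chi_i}$ and $B=B(0)$. Let $\de$ be the sign character and $\eps$ the linear character with $\theta(\eps)=(1,-1)$. We identify $V$ with $V^*$, and let $r\in R$ be the invariant quadratic form.

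We compute the Hilbert series of $B$ by a form of the Lusztig--Shoji algorithm (cf.\ \cite{K1}). We work with power series in $q$ over the representation ring. Put $\kappa=\sum_p(-q)^p\ext^pV$, and write $\equiv$ for equality modulo the irreducible representations with $z<0$.

\begin{lem}\label{Hilbert-lem}
(i) Let $k_i$ be polynomials such that $k_i-\chi_i$ involves only representations with $z>0$, and $\kappa k_i\equiv\sum_j\gamma_{ij}\chi_j$ with $\gamma_{ij}\in\Z[q]$. Then the Hilbert series of $e_jBe_i$ is the entry $(i,j)$ of $\gamma^{-1}$.

\noindent (ii) If the Hilbert series of $e_iBe_i$ is $(1-q^2)^{-1}$, then $e_iBe_i=\C[r]$.
\end{lem}

\begin{proof}
(i) By Corollary \ref{res-cor}, the graded characters satisfy $\kappa\ch\De_{\chi_j}\equiv\chi_j$. The series $f=k_i-\sum_j\gamma_{ij}\ch\De_{\chi_j}$ involves only representations with $z\ge0$, and $\kappa f\equiv0$. Looking at the lowest term, we get $f=0$. Now compare the multiplicities of each $\chi_l$.

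(ii) The finite $R$-module $e_iBe_i=e_i\De_{\chi_i}$ has infinite dimension. So $\De_{\chi_i}$ has a simple subquotient $\Ind_{W_v}^W\rho$ which contains $\chi_i$ and has $v\ne0$. Let $S$ act on $\rho$ instead by evaluation at a nonzero real vector $v'$ fixed by $W_v$. The induced module $Y$ has the same constituents. Hence $e_iY$ is a nonzero $e_iBe_i$-module, and $r$ acts on it by $r(v')\ne0$. So $r$ is not nilpotent in $e_iBe_i$, and its powers form a basis.
\end{proof}

\begin{prop}\label{exc-prop}
In types $G_2$ and $F_4$, each nonzero value of $z$ is taken on only one irreducible representation. The idempotents $e_i$, suitably ordered, form a stratifying sequence in $B$.
\end{prop}

\begin{proof}
{\bf Type $G_2$}. The four linear characters have $\theta=(\pm1,\pm1)$. The other irreducible representations are $\chi_1=V$ and $\chi_2=V\eps$, and $V^2=1+\de+V\eps$. For $k_1=V+q$ and $k_2=\eps k_1$ we get
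$$\gamma=\begin{pmatrix}1&-q\\-q&1\end{pmatrix},\qquad \gamma^{-1}=\frac1{1-q^2}\begin{pmatrix}1&q\\q&1\end{pmatrix}.$$
Let $a\in e_1Be_2$ and $b\in e_2Be_1$ be nonzero elements of degree one. If $ab=0$, then the components of $\De_{\chi_1}/Ab$ of degrees $0,1,2$ are $V,1,V$. Commutativity of $S$ would then give $(x',v)x=(x,v)x'$ for all real $x,x',v\in V$, which is false.

So $e_1Be_1=\C[ab]$ by Lemma \ref{Hilbert-lem}(ii). The alternating words in $a,b$ are therefore nonzero, and together with $e_1,e_2$ they form a basis of $B$. Hence $Be_1$ is free over $\C[ab]$, $Be_1Be_2=Be_1a\simeq Be_1$, and $B/Be_1B=\C$. Thus $(e_1,e_2)$ is stratifying.

\smallskip\noindent
{\bf Type $F_4$. Step 1: characters}. The group $W$ maps onto $S_3\times S_3$. Let $\si,\tau$ be the two-dimensional irreducible representations of the factors, with $\theta(\si)=(0,1)$ and $\theta(\tau)=(1,0)$. The sign characters of these factors are $\eps'=\eps\de$ and $\eps$. Put $\La=\ext^2V$ and $Q=\operatorname{Sym}^2V-1$. We read the following from the character table (see \cite[Table C.3]{GPf}). The $25$ irreducible representations are $\rho$ and $V\rho$ for the nine $\rho\in\Irr(S_3\times S_3)$, the four twists of $Q$ by linear characters, and $\La,\La\eps,\La\tau$. Tensor products are given by
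\begin{gather*}
\La\de=\La,\qquad \La\si=\La\tau,\qquad Q\si=Q(1+\eps'),\qquad Q\tau=Q(1+\eps),\\
V\cdot V=1+\La+Q,\qquad V\La=V(1+\de+\si\tau),\qquad VQ=V(1+\si)(1+\tau),\\
\La\cdot\La=(1+\de)(1+Q)+\La(1+\eps)+\si\tau,\qquad \La Q=Q(1+\eps)(1+\eps')+\La(1+\tau).
\end{gather*}
The function $\theta$ is multiplicative, with $\theta(V)=(\frac12,\frac12)$, $\theta(Q)=(\frac13,\frac13)$ and $\theta(\La)=(0,0)$. So $z$ takes distinct positive values on
$$1,\ \eps,\ \si,\ \tau,\ V,\ V\eps,\ V\si,\ V\tau,\ Q,\ Q\eps,$$
takes the opposite values on their twists by $\de$, and vanishes on
$$\chi_0=\si\tau,\quad\chi_1=\La,\quad\chi_2=\La\eps,\quad\chi_3=\La\tau,\quad\chi_4=V\si\tau.$$
We have $\kappa=1-qV+q^2\La-q^3V\de+q^4\de$. Here $\de\chi_i=\chi_i$, and $\de\psi\equiv0$ if $z(\psi)>0$. The other products we need are, up to $\equiv$, as follows.
{\small
$$\begin{array}{c|l|l|l}
\psi&V\psi&\La\psi&V\de\psi\\ \hline
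1&V&\chi_1&0\\
\tau&V\tau&\chi_3&0\\
V&1+Q+\chi_1&V+\chi_4&\chi_1\\
V\eps&\eps+Q\eps+\chi_2&V\eps+\chi_4&\chi_2\\
V\si&\si+Q+\chi_3&V\si+V\tau+\chi_4&Q\eps+\chi_3\\
V\tau&\tau+Q+Q\eps+\chi_3&V\si+V\tau+\chi_4&\chi_3\\
Q&V+V\si+V\tau+\chi_4&Q+Q\eps+\chi_1+\chi_3&\chi_4\\
Q\eps&V\eps+V\tau+\chi_4&Q+Q\eps+\chi_2+\chi_3&V\si+\chi_4\\
\chi_0&\chi_4&\chi_1+\chi_2+\chi_3&V\psi\\
\chi_1&V+\chi_4&1+Q+\chi_0+\chi_1+\chi_2&V\psi\\
\chi_2&V\eps+\chi_4&\eps+Q\eps+\chi_0+\chi_1+\chi_2&V\psi\\
\chi_3&V\si+V\tau+\chi_4&\si+\tau+Q+Q\eps+\chi_0+2\chi_3&V\psi\\
\chi_4&Q+Q\eps+\chi_0+\chi_1+\chi_2+\chi_3&V+V\eps+V\si+V\tau+3\chi_4&V\psi
\end{array}$$}%
Adding up rows shows that the polynomials
\begin{gather*}
k_0=\chi_0,\qquad k_1=\chi_1+qV,\qquad k_2=\chi_2+qV\eps,\\
k_3=\chi_3+q(V\si+V\tau)+q^2Q+q^3V+q^4,\qquad k_4=\chi_4+q(Q+Q\eps)+q^2V\tau+q^3\tau
\end{gather*}
satisfy the hypothesis of Lemma \ref{Hilbert-lem}(i), with
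$$\gamma=\begin{pmatrix}
1+q^4&q^2&q^2&q^2&-q-q^3\\
q^2&1&q^2&0&-q\\
q^2&q^2&1&0&-q\\
q^2&0&0&1&-q\\
-q-q^3&-q&-q&-q&1+q^2\end{pmatrix}.$$
So the Hilbert series of the spaces $e_jBe_i$, $0\le i,j\le4$, form the matrix
\begin{equation}\label{F4-eq}
\gamma^{-1}=\frac1{1-q^2}\begin{pmatrix}
1&0&0&0&q\\
0&1&0&q^2&q\\
0&0&1&q^2&q\\
0&q^2&q^2&1+q^4&q+q^3\\
q&q&q&q+q^3&1+2q^2\end{pmatrix}.
\end{equation}
In particular, $e_iBe_i=\C[r]$ for $i\le2$, and $e_iBe_j=0$ for distinct $i,j\le2$.

\smallskip\noindent
{\bf Step 2: relations}. For $i\le3$ let $a_i\in e_iBe_4$ and $b_i\in e_4Be_i$ be nonzero elements of degree one. Note that $B$ agrees with $e(0)Ae(0)$ in this degree. The Koszul resolution of the simple $A$-module $\chi_0$ contains the segment
$$P_{\chi_4}\to P_{\chi_1}\oplus P_{\chi_2}\oplus P_{\chi_3}\to P_{\chi_4}.$$
All six components are nonzero, because the differential is injective on the generators of the middle term, both in the Koszul complex and in its $S$-dual. So after rescaling,
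\begin{equation}\label{rel-eq}
b_1a_1+b_2a_2+b_3a_3=0.
\end{equation}

Next, $a_ib_i\ne0$ for $i\le2$. Otherwise the module $\De_{\chi_i}/Ab_i$ would contain $\chi_i$ in degree two. Its component of degree one is $0$, $V$ or $V\eps$ for $i=0,1,2$, respectively. This excludes $i=0$. For $i=1$, the multiplication maps $V\ot\La\to V$ and $V\ot V\to\La$ would be nonzero multiples of contraction and of exterior product. But $x\wedge\iota_{x'}\omega$ is not symmetric in $x,x'$, which contradicts the commutativity of $S$. The case $i=2$ is the same after twisting by $\eps$.

Thus $a_ib_i$ is a nonzero multiple of $re_i$ for $i\le2$. By \eqref{rel-eq},
\begin{equation}\label{rel2-eq}
(a_ib_3)(a_3b_i)=-(a_ib_i)^2\ne0\quad(i=1,2),\qquad a_1b_3(a_3b_3)a_3b_1=(a_1b_1)^3\ne0.
\end{equation}

\smallskip\noindent
{\bf Step 3: the sequence $(e_0,e_1,e_2,e_4,e_3)$ is stratifying}. For $i\le2$ consider the lists
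$$\mathbf a_i=(e_i,\,a_i,\,a_ib_3)\ \text{ in }e_iB,\qquad \mathbf b_i=(e_i,\,b_i,\,a_3b_i)\ \text{ in }Be_i,$$
where the last members are omitted for $i=0$. By Step 2, the product of the $k$th member of $\mathbf a_i$ and the $l$th member of $\mathbf b_j$ is nonzero exactly when $i=j$ and $k=l$. So the elements $b\,r^pa$, with $b\in\mathbf b_i$, $a\in\mathbf a_i$, $i\le2$ and $p\ge0$, are linearly independent: multiply a relation on the left by a member of $\mathbf a_i$ and on the right by a member of $\mathbf b_i$. By \eqref{F4-eq}, $\mathbf a_i$ and $\mathbf b_i$ are then $\C[r]$-bases of $e_iB$ and $Be_i$, and
$$I:=B(e_0+e_1+e_2)B\simeq\bigoplus_{i\le2}Be_i\ot_{\C[r]}e_iB.$$
This proves (a) and (b) for $e_0,e_1,e_2$. It also shows that $Ie_3$ and $Ie_4$ are sums of copies of the $Be_i$, $i\le2$.

Subtracting Hilbert series, we find that $B'=B/I$ has the basis $e_3,e_4,a_3,b_3,a_3b_3$. Here $a_3b_3\ne0$ in $B'$ by \eqref{rel2-eq}, since $e_3Ie_3$ starts in degree four. Thus $e_4B'e_4=\C$, $B'/B'e_4B'=\C$, and $B'e_4B'e_3=B'e_4b_3\simeq B'e_4$. This proves (a) and (b) for $e_4$ and $e_3$.
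\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Proposition \ref{strat-prop} to the sequence of Theorem \ref{strat-thm}. For $S_n$ and $G(m,1,n)$, which include type $B$, split each $B(a)$ by \eqref{product-eq}. For $G_2$ and $F_4$, apply Proposition \ref{strat-prop} once more, to the sequence of Proposition \ref{exc-prop}. In all cases we obtain a semiorthogonal decomposition of $D^f(A)$ with pieces $D^f(B_\chi)$, $\chi\in\Irr W$. The $B_\chi$ are regular and equal to $\C$ in degree zero, and $HH_0(A)\simeq\bigoplus HH_0(B_\chi)$. By Lemma \ref{star-lem} and Proposition \ref{match-prop}, they are the algebras $\C[V^g]^{C(g)}$, and they are polynomial.
\end{proof}

\section{Actions on powers of a curve}\label{curve-sec}

\subsection{The affine line}

Let $W=S_n$ and $V=\C^n$, and let $z$ be the sum of the transpositions. Put $V_\la=\A^1[\la]$ and $R_\la=\C[V_\la]^{W_\la}$. This is $\C[V^g]^{C(g)}$ for $g$ of cycle type $\la$. We know that $\De_\la$ has only constituents $L_\mu$ with $\mu\ge\la$. It is free over the polynomial algebra $B_\la$, and its fiber at the origin is $K_\la$.

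\begin{lem}\label{fiber-lem}
(i) $B_\la\simeq R_\la$ as $R$-algebras.

\noindent (ii) If $v\in V_\la$ has stabilizer $S_\la$, then the fiber of $\De_\la$ at the image of $v$ in $V_\la/W_\la$ is the module $\C[Wv]$ of functions on the reduced orbit.

\noindent (iii) The dual $K_\la^*$ is generated over $S$ by one $W$-invariant vector.
\end{lem}

\begin{proof}
(i) By Proposition \ref{match-prop}, $B_\la\simeq R_{\la^*}$ for some permutation $\la\mapsto\la^*$ of the partitions. For $v$ as in (ii), the module $\C[Wv]=\Ind_{S_\la}^W1$ contains $L_\la$ and has only constituents $L_\mu$ with $\mu\ge\la$, by Young's rule. So $e_\la\C[Wv]$ is a nonzero $B_\la$-module on which $R$ acts by evaluation at $v$. Hence $WV_\la\sub WV_{\la^*}$ for all $\la$. Going around the cycles of the permutation, we get $\la^*=\la$.

(ii) The composition factors of the fiber have the form $\Ind_{S_\la}^W(L_{\rho_1}\boxtimes L_{\rho_2}\boxtimes\cdots)$ with $|\rho_i|=\la_i$. By the Littlewood--Richardson rule, such a factor contains $L_\mu$, where $\mu$ is formed by all the parts of the $\rho_i$. We have $\mu<\la$ unless every $\rho_i$ has one part. So all composition factors are $\C[Wv]$. There is only one, because $e_\la\De_\la=B_\la$ has rank one.

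(iii) We use a form of the recursion of Garsia and Procesi (cf.\ \cite{GP,BG}). The Specht polynomial of a tableau of shape $\la$ is the product of the Vandermonde determinants of its columns, in variables $y_1,\ldots,y_n$. These polynomials span $L_\la$. Let $H_\la$ be the span of all their derivatives. With $x_i$ acting by $\partial/\partial y_i$, it is a graded quotient of $P_\la$.

For $\mu\le\la$, the representation $L_\mu$ contains the sign character of the column group of a tableau of shape $\la$. A polynomial transforming by this character is divisible by the Specht polynomial. Hence no such $L_\mu$ occurs among the derivatives of positive order. By Lemma \ref{hw-lem}, only $L_\mu$ with $\mu>\la$ occur there. So $H_\la$ is a quotient of $K_\la$.

We claim that $\dim H_\la\ge n!/\prod\la_j!$. Let $\la(i)$ be obtained from $\la$ by subtracting one from $\la_i>0$ and reordering. Place $n$ at the bottom of column number $\la_i$, whose length is some $k\ge i$, and differentiate the Specht polynomial $k-i$ times in $y_n$. The result has degree $i-1$ in $y_n$. Up to a scalar, its leading coefficient is an arbitrary Specht polynomial of shape $\la(i)$. So if we filter $H_\la$ by the degree in $y_n$, the graded piece of degree $i-1$ contains $H_{\la(i)}$. By induction,
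$$\dim H_\la\ge\sum_i\dim H_{\la(i)}\ge\sum_i\frac{(n-1)!\,\la_i}{\prod\la_j!}=\frac{n!}{\prod\la_j!}.$$
By (ii) and freeness, this number is $\dim K_\la$. Hence $K_\la=H_\la$, and its dual is generated by evaluation at $y=0$.
\end{proof}

Put $N_\la=\Hom_{R_\la}(\De_\la,R_\la)$. It is a left $A$-module via the anti-involution of $A$ that fixes $S$ and inverts the elements of $W$. It has the same constituents as $\De_\la$.

\begin{prop}\label{line-prop}
Let $C=\A^1$.

\noindent (i) $N_\la\simeq\C[\ov Z_\la]$ as modules over $R_\la\ot A$. In particular, $q_\la$ is flat.

\noindent (ii) The map $R_\la\to R\Hom_A(N_\la,N_\la)$ is an isomorphism, and the $N_\la$ generate $D^f(A)$ as a thick subcategory.

\noindent (iii) $R\Hom_A(N_\la,N_\mu)=0$ unless $\la\le\mu$.
\end{prop}

\begin{proof}
(i) The fiber of $N_\la$ at the origin is $K_\la^*$. By Lemma \ref{fiber-lem}(iii) and Nakayama's lemma, $N_\la$ is generated over $R_\la\ot S$ by an invariant vector. So it is the ring of functions on a $W$-stable closed subscheme of $V_\la/W_\la\times V$, finite and flat over the first factor. By Lemma \ref{fiber-lem}(ii), the fibers over a dense open set are the reduced orbits $Wv$. By flatness, the subscheme is reduced and is the closure of the union of these fibers. This closure is $\ov Z_\la$.

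(ii) The functor $R\Hom_R(-,R)$ is an involutive anti-equivalence of $D^f(A)$. Since $R$ and $R_\la$ are polynomial algebras, $R\Hom_R(R_\la,R)$ is a shift of $R_\la$. So this functor takes $\De_\la$ to a shift of $N_\la$, compatibly with the action of $R_\la$. Both assertions now follow from their counterparts for the $\De_\la$ (Theorem D).

(iii) We claim that the minimal resolution $P_\bullet$ of $\De_\mu$ involves only $P_\nu$ with $\nu\le\mu$. If not, choose $\nu\not\le\mu$ that is maximal for dominance among the partitions that occur. Only the summands $P_\nu$ contribute to $\Hom_A(P_\bullet,N_\nu)$, and each contributes a free $R_\nu$-module of rank one. This is therefore a nonzero bounded complex of graded free $R_\nu$-modules, whose differential has entries of positive degree. Such a complex is not acyclic. So $R\Hom_A(\De_\mu,N_\nu)\ne0$, and by duality $R\Hom_A(\De_\nu,N_\mu)\ne0$. This contradicts Corollary \ref{res-cor}, because $z\ge z(\mu)>z(\nu)$ on $N_\mu$.

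By the claim, $R\Hom_A(\De_\mu,\De_\la)\ne0$ implies that $\la\le\nu\le\mu$ for some $\nu$. It remains to dualize.
\end{proof}

\subsection{Arbitrary curves}

\begin{proof}[Proof of Theorem B]
Put $Y=C^{(n)}$, and let $\pi:C^n\to Y$ and $g_\la:C^{(\la)}\to Y$ be the natural finite morphisms. For $F,G\in D^b_{S_n}(C^n)$ put
$$\HH(F,G)=\bigl(\pi_*R\underline{\Hom}(F,G)\bigr)^{S_n}\in D^b(Y).$$
We claim that $q_\la$ is flat and that
\begin{enumerate}
\item the natural map $g_{\la*}\OO\to\HH(\NN_\la\OO,\NN_\la\OO)$ is an isomorphism;
\item $\HH(\NN_\la\OO,\NN_\mu\OO)=0$ unless $\la\le\mu$;
\item if $\HH(\NN_\la\OO,F)=0$ for all $\la$, then $F=0$.
\end{enumerate}

It suffices to check this after base change to $\widehat\OO_{Y,y}$, for each closed point $y=\sum n_ip_i$. Identify the formal neighborhoods of the distinct points $p_i$ with those of distinct points $p_i'\in\A^1$. This gives an $S_n$-equivariant isomorphism between the base change of $C^n$ and that of $\A^n$ at $\sum n_ip_i'$. It respects the fixed loci $C[\la]$. It also respects $Z_\la$, and hence $\ov Z_\la$. Indeed, as an $\OO_Y$-algebra, $\OO_{Z_\la}$ is the image of the restriction to the graphs
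$$\OO_{C[\la]}\ot_{\OO_Y}\OO_{C^n}\to\prod_{w\in S_n}\OO_{C[\la]},$$
and images and invariants commute with flat base change. So the claim follows from Proposition \ref{line-prop}. For (3), note that $A$ lies in the thick subcategory generated by the $N_\la$, and that this remains true after base change.

The functor $\NN_\la$ has the right adjoint $\Psi_\la F=(q_{\la*}\ov f_\la^{\,!}F)^{S_n}$, and $g_{\la*}\Psi_\la F=\HH(\NN_\la\OO,F)$. Both functors commute with restriction to open subsets of $Y$. The preimage of an affine open subset in $C^{(\la)}$ is smooth and affine, so its derived category is generated by $\OO$. Hence (1) shows that $\mathrm{id}\to\Psi_\la\NN_\la$ is an isomorphism, and (2) shows that $\Psi_\la\NN_\mu=0$ unless $\la\le\mu$. Thus the $\NN_\la$ are fully faithful, and their images form a semiorthogonal sequence of right admissible subcategories. By (3), the right orthogonal of this sequence is zero.
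\end{proof}

\end{document}
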